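\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\rd}{\mathrm d}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Log}{Log}

\title{Chabauty loci in ranks $g-2$ and $g-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Chabauty--Coleman method in the two ranks not covered by the uniform bounds of Stoll and of Katz, Rabinoff and Zureick-Brown. In rank $g-2$ we lower the dependence on the number $\delta$ of components of the special fibre from linear to the iterated logarithm $\log^*\delta$. We show that an iterated logarithm is the exact worst-case order for the number of zeros of the best annihilating integral on an annulus. In rank $g-1$, linear growth does occur.
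\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over a finite extension $K$ of $\bQ_p$, let $J$ be its Jacobian, and let $P_0\in X(K)$. If $\Gamma\subseteq J(K)$ is a subgroup of rank $r<g$, the holomorphic differentials whose abelian integrals vanish on $\Gamma$ form a space $V_\Gamma$ of dimension at least $g-r$. The \emph{Chabauty locus}
\[
Z_\Gamma\coloneqq\Bigl\{P\in X(K)\Bigm|\int_{P_0}^P\omega=0\text{ for all }\omega\in V_\Gamma\Bigr\}
\]
is finite and contains every $P$ with $[P-P_0]\in\Gamma$ \cite{Cha41,Col85}. The classical estimates for its size involve the number of smooth points on the special fibre of a regular model \cite{LT02,MP12,KZB13}, which is unbounded for fixed $g$ and $K$. Stoll \cite{Sto19} removed this dependence for hyperelliptic curves, and Katz, Rabinoff and Zureick-Brown \cite{KRZB16} did so for all curves, provided that
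\begin{equation}\label{eq:old}
r\leq g-3.
\end{equation}
This leaves the question of what happens in ranks $g-2$ and $g-1$. These include every case in which the method applies in genus~$2$. To our knowledge, the best general estimates for $\#Z_\Gamma$ in these ranks have remained linear in the number of components of the special fibre. We show that the two ranks behave very differently.

\subsection{Main results}

The following notation is in force in all sections:
\begin{itemize}
\item $\cO$ is the valuation ring of $K$, with uniformiser $\pi$ and residue field $k$ of order $q$;
\item $e$ is the ramification index of $K/\bQ_p$, and we assume $p>e+1$;
\item $\cX/\cO$ is the minimal regular model of $X$, and $\delta$ is the number of irreducible components of its geometric special fibre;
\item $\log^*x$ is the least $j\geq0$ with $x\leq T_j$, where $T_0=1$ and $T_{j+1}=2^{T_j}$.
\end{itemize}
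For instance, $\log^*x\leq5$ for $x\leq2^{65536}$. Our first theorem gives uniformity in rank $g-2$ up to a term of this size.

\begin{thmABC}\label{thm:A}
If $r\leq g-2$, then
\[
\#Z_\Gamma\leq q(g-1)\bigl(C(g)+22+6\log^*\delta\bigr),
\]
where $C(g)\coloneqq\min\bigl\{12g,\ 44\,(2+\log^*(20g))^2\bigr\}$.
\end{thmABC}

For a curve over $\bQ$ of Mordell--Weil rank at most $g-2$, the proof gives
\[
\#X(\bQ)\leq9g+12(g-1)(2g+3+\log^*\delta),
\]
with $\delta$ taken at the prime~$3$; see Corollary~\ref{cor:Q}. In rank $g-1$, the classical linear estimate has the correct order.

\begin{thmABC}\label{thm:B}
Let $p$ be odd and $g\geq2$. There are curves $X/\bQ_p$ of genus $g$ with $\delta$ arbitrarily large, together with base points $P_0$ and subgroups $\Gamma\subseteq J(\bQ_p)$ of rank $g-1$, such that
\[
\#Z_\Gamma\geq(p-1)\delta-O_{p,g}(1).
\]
\end{thmABC}

The proofs in \cite{Sto19,KRZB16} replace a chain of $\ell-1$ rational curves in the special fibre by an annulus $A$ of length $\ell$. They then count the zeros on $A$ of one well-chosen annihilating integral. Our last theorem determines what this procedure can achieve in each rank. For $1\leq d\leq g$, let $N_d(\ell)$ be the largest value of
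\[
\min_{0\neq\omega\in V}\#\Bigl\{P\in A(\bQ_p)\Bigm|\int_{P_0}^P\omega=0\Bigr\}.
\]
Here $(X,P_0)$ ranges over pointed curves of genus $g$ over $\bQ_p$, $V$ over $d$-dimensional spaces of holomorphic differentials, and $A$ over the annuli of length at most $\ell$ attached to split chains (see \S\ref{sec:chains}).

\begin{thmABC}\label{thm:C}
Fix an odd prime $p$ and $g\geq2$. As $\ell\to\infty$,
\[
N_1(\ell)=(p-1)\ell+O(1)\qquad\text{and}\qquad N_2(\ell)\asymp\log^*\ell.
\]
\end{thmABC}

For $d\geq3$, the function $N_d$ is bounded by \cite{KRZB16}. Thus \eqref{eq:old} is exactly the condition under which one integral per annulus gives a uniform bound.

\begin{rem}
Three strands of earlier work bear on these theorems:
\begin{enumerate}
\item the estimates on residue discs in \cite{Col85,LT02,Sto06,MP12,KZB13};
\item integration on annuli, as developed in \cite{Sto19,KRZB16} and related to Vologodsky integration in \cite{BZ23};
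\item the uniform Mordell--Lang theorem \cite{DGH21,Kuh21} and its explicit form \cite{YYZ26}.
\end{enumerate}
We use (1) as it stands. From (2), which is the closest work, we take Stoll's decomposition into discs and annuli and his formula for the abelian integral on an annulus. Lemmas~\ref{lem:primitive} and~\ref{lem:slopes} are variants of the Newton polygon and slope estimates of \cite[\S4]{KRZB16}. The main new step is Proposition~\ref{prop:linear}, which controls the term that those papers remove by a second linear condition on the differential.

The results in (3) bound the number of points that lie in $\Gamma$, for every rank and independently of $\delta$, although with very large constants. They do not bound $Z_\Gamma$, whose points need not lie in the division group of $\Gamma$.
\end{rem}

\begin{rem}
We do not prove a bound for $\#Z_\Gamma$ in rank $g-2$ that is completely independent of $\delta$. Theorem~\ref{thm:C} does not exclude one, because the zeros constructed there may move with $\omega$. It shows that such a bound would have to use two integrals on the same annulus. Also, Theorems~\ref{thm:B} and~\ref{thm:C} are local statements, like \cite[Theorem~1.3]{Sto19}. We do not claim that the groups occurring in them are Mordell--Weil groups of curves over $\bQ$.
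\end{rem}

\subsection{Strategy}

If $\dim V_\Gamma\geq2$, then on each annulus some non-zero annihilating differential has residue zero. Its abelian integral takes the form
\begin{equation}\label{eq:shape}
h(z)+b\,v(z)+c,
\end{equation}
where $v$ is the valuation and $h$ is a Laurent series without constant term. This function is analytic on each circle $v(z)=i$, but for $b\neq0$ it is not analytic on the annulus.

We therefore first count the circles on which it can vanish. Apart from the circles where two monomials of $h$ tie, a zero forces $bi+c$ to have the same valuation as the dominant monomial. Moving inwards from either end, that valuation increases at least as fast as the distance travelled. The gaps between successive admissible values of $i$ are then divisible by high powers of $p$. Since these gaps are ordinary integers, they grow like a tower of exponentials. This leaves $O(\log^*\delta)$ circles. The ties are counted separately, and a Wronskian lets us count them on all annuli together. Coleman's estimate on the surviving residue discs then proves Theorem~\ref{thm:A}.

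For the lower bounds, we compute \eqref{eq:shape} on explicit Mumford curves. We choose the base point so that a full tower of circles contains zeros.

\subsection{Structure of the paper}

Section~\ref{sec:local} treats functions of the form \eqref{eq:shape} without reference to a curve. Section~\ref{sec:global} collects what we need about the minimal model and counts the circles where monomials tie. Theorem~\ref{thm:A} is proved in Section~\ref{sec:bounds}. The examples proving Theorems~\ref{thm:B} and~\ref{thm:C} are constructed in Section~\ref{sec:mumford}.

\section{Local theory: Laurent series with a linear term}\label{sec:local}

This section rests on one lemma about sequences of integers. We apply it first to the exponents of a Laurent series and then to the valuations of the zeros of \eqref{eq:shape}. The valuation $v$ on $\bC_p$ is normalised by $v(\pi)=1$, and $v(0)=\infty$.

\subsection{Dominant exponents and corners}

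For real numbers $\alpha<\beta$, put $A(\alpha,\beta)\coloneqq\{z\in\bC_p\mid\alpha<v(z)<\beta\}$. Let $h=\sum_{n\in\bZ}h_nz^n$ be a non-zero Laurent series over $K$ converging on $A(\alpha,\beta)$.

\begin{defn}
For $x\in(\alpha,\beta)$, set $v_h(x)\coloneqq\min_n(v(h_n)+nx)$. An exponent $n$ is \emph{dominant at $x$} if it attains this minimum. We call $x$ a \emph{corner} of $h$ if more than one exponent is dominant at $x$.
\end{defn}

We use the following standard properties of Newton polygons.
\begin{itemize}
\item The function $v_h$ is concave and piecewise linear, and its slopes are dominant exponents. If only $s$ exponents are dominant somewhere in an interval, then that interval contains at most $s-1$ corners.
\item The number of zeros of $h$ of valuation $x$, counted with multiplicity, is the difference between the largest and smallest dominant exponents at $x$. So if $h$ has $n$ zeros on $A(\alpha,\beta)$, its dominant exponents span an interval of length $n$.
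\item If $x$ is not a corner, then $v(h(z))=v_h(x)$ whenever $v(z)=x$.
\end{itemize}

\subsection{Towers of integers}

\begin{lemma}\label{lem:tower}
Let $m\geq1$ and let $x_0<x_1<\dots<x_m$ be integers with
\[
v(x_{j+1}-x_j)\geq x_j-x_0\qquad(0\leq j<m).
\]
Then $m\leq1+\log^*\lceil(x_m-x_0)/e\rceil$.
\end{lemma}

\begin{proof}
Put $u_j\coloneqq\lceil(x_j-x_0)/e\rceil$. The hypothesis says that $p^{u_j}$ divides the positive integer $x_{j+1}-x_j$. For $j\geq1$ we have $u_j\geq1$. Since $p>e$ and $p\geq3$, it follows that $x_{j+1}-x_j\geq e\cdot3^{u_j-1}$. Therefore
\[
u_{j+1}\geq u_j+3^{u_j-1}\geq2^{u_j}.
\]
Starting from $u_1\geq T_0$, we obtain $u_m\geq T_{m-1}$.
\end{proof}

\subsection{Corners of a primitive}

Integration can create corners, because it divides coefficients by multiples of $p$. Away from the ends of the annulus it creates very few.

\begin{lemma}\label{lem:primitive}
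Let $h$ be a non-constant Laurent series on $A(\alpha,\beta)$. Suppose that all dominant exponents of $zh'(z)$ on $(\alpha,\beta)$ lie in $[k_-,k_+]$, where $k_\pm$ are integers with $|k_\pm|\leq N$. Then $h$ has at most
\[
k_+-k_-+2+2\log^*N
\]
corners in $[\alpha+1,\beta-1]$.
\end{lemma}

\begin{proof}
Let $n>k_+$ be dominant for $h$ at some $x\in[\alpha+1,\beta-1]$. We claim that
\begin{equation}\label{eq:exponent}
v(n)\geq n-k_+.
\end{equation}
This is trivial if $n=0$. Otherwise, take $y\in(\alpha,x)$ and an exponent $n'$ that is dominant for $zh'$ at $y$. Then
\[
v(n)+v(h_n)+ny\geq v(h_{n'})+n'y
\quad\text{and}\quad
v(h_n)+nx\leq v(h_{n'})+n'x.
\]
Subtracting gives $v(n)\geq(n-n')(x-y)\geq(n-k_+)(x-y)$. Letting $y$ tend to $\alpha$ proves \eqref{eq:exponent}.

Next, $u\coloneqq\lceil(n-k_+)/e\rceil$ is at most $N$. This is clear if $n=0$. If $n\neq0$, then $p^u$ divides $n$, so
\[
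1+u(p-1)\leq p^u\leq|n|\leq N+eu,
\]
and $p-1-e\geq1$ gives the assertion.

Let $x_1<\dots<x_m$ be the exponents above $k_+$ that are dominant for $h$ somewhere in $[\alpha+1,\beta-1]$, and put $x_0=k_+$. By \eqref{eq:exponent}, this sequence satisfies the hypothesis of Lemma~\ref{lem:tower}. Hence $m\leq1+\log^*N$. Replacing $z$ by $1/z$ gives the same bound for the exponents below $k_-$. In total, at most $k_+-k_-+3+2\log^*N$ exponents occur, which proves the lemma.
\end{proof}

\subsection{The linear term}

The next estimate is independent of the series $h$ and of the constants $b$ and $c$.

\begin{prop}\label{prop:linear}
Let $\ell\geq2$ be an integer, let $h\neq0$ be a Laurent series on $A(0,\ell)$ without constant term, and let $b,c\in K$. Let $I$ be the set of integers $i\in(0,\ell)$ which are not corners of $h$ and for which $h(z)+bi+c$ has a zero with $v(z)=i$. Then
\[
\#I\leq4+2\log^*(\ell-1).
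\]
\end{prop}

\begin{proof}
Each $i\in I$ has a unique dominant exponent $n_i$, which is non-zero, and
\begin{equation}\label{eq:match}
v(bi+c)=v_h(i).
\end{equation}
Let $I^+$ and $I^-$ be the subsets on which $n_i$ is positive and negative, respectively. For $i<i'$ in $I^+$ we have
\begin{equation}\label{eq:growth}
v_h(i)\leq v(h_{n_{i'}})+n_{i'}i=v_h(i')-n_{i'}(i'-i)\leq v_h(i')-(i'-i).
\end{equation}
By \eqref{eq:match}, the element $bi+c$ has strictly smaller valuation than $bi'+c$. Taking their difference shows that $b\neq0$ and
\begin{equation}\label{eq:gap}
v(i'-i)=v_h(i)-v(b).
\end{equation}
Suppose that $I^+=\{x_0<\dots<x_m\}$ with $m\geq1$. For $j<m$, equations \eqref{eq:growth} and \eqref{eq:gap} give
\[
v(x_{j+1}-x_j)=v(x_1-x_0)+v_h(x_j)-v_h(x_0)\geq x_j-x_0.
\]
Lemma~\ref{lem:tower} now yields $\#I^+\leq2+\log^*(\ell-1)$. The substitution $z\mapsto\pi^\ell/z$ preserves the form of the problem and exchanges the signs of the exponents. So $I^-$ satisfies the same bound.
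\end{proof}

\section{Global theory: Discs and chains on the minimal model}\label{sec:global}

We return to the curve $X$. After recalling Stoll's decomposition, we bound the number of corners that Proposition~\ref{prop:linear} leaves out of account.

\subsection{Chains}\label{sec:chains}

Consider the $(-2)$-curves of multiplicity one in the geometric special fibre that meet the rest of the fibre in two distinct points. A \emph{chain} is a maximal connected string of such curves. It is \emph{split} if Frobenius fixes each of its components and both of its end points. On a chain that is not split, smooth $k$-points can occur only if Frobenius reverses the chain. They then lie on the middle component, so there are at most $q+1$ of them.

Every point of $X(K)$ reduces to a smooth $k$-point of the special fibre. The fibres of this reduction map are the \emph{residue discs}.

\begin{prop}[{\cite[Theorem~4.1, Proposition~5.3 and its proof]{Sto19}}]\label{prop:stoll}
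\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are at most $3g-3$ chains.
\item At most $(2q+2)(g-1)+3qg$ smooth $k$-points lie on no chain.
\item A split chain $C_1,\dots,C_{\ell-1}$ contracts to an ordinary double point with completed local ring $\cO[\![z,z']\!]/(zz'-\pi^\ell)$.
\end{enumerate}
\end{prop}

In (c), the function $z$ identifies the set $A$ of $\bC_p$-points reducing to the chain with $A(0,\ell)$. We call $A$ the \emph{annulus} of the chain and $\ell$ its \emph{length}. The annuli of different chains are disjoint, and $\ell-1\leq\delta$. The function $z/\pi^i$ restricts to a coordinate on $C_i$. The $K$-points reducing to $C_i$ are those with $v(z)=i$, and they form $q-1$ residue discs.

\subsection{Abelian integrals}

Write a differential on $A$ as $\omega(z)\,\rd z/z$. Its \emph{residue} is the constant term of $\omega(z)$. If the residue vanishes, the differential equals $\rd h$ for a unique Laurent series $h$ on $A$ without constant term.

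\begin{prop}[{\cite[Proposition~7.3]{Sto19}; see also \cite[\S3]{KRZB16}}]\label{prop:integral}
Let $\omega\in\rH^0(X,\Omega^1)$ have residue zero on the annulus $A$, and write $\omega|_A=\rd h$. There are $b,c\in K$ such that
\[
\int_{P_0}^P\omega=h(z(P))+b\,v(z(P))+c\qquad\text{for all }P\in A(K).
\]
\end{prop}

On residue discs we use Coleman's estimate in the form given in \cite[\S6]{Sto06}. Put $\mu\coloneqq(p-1)/(p-e-1)$.

\begin{lemma}\label{lem:discs}
For $0\neq\omega\in\rH^0(X,\Omega^1)$, the function $P\mapsto\int_{P_0}^P\omega$ has at most $s+\mu(2g-2)$ zeros in any union of $s$ residue discs.
\end{lemma}

\begin{proof}
Parametrise a residue disc by $x\in\pi\cO$. After scaling, $\omega=w(x)\,\rd x$, where $w\in\cO[\![x]\!]$ has non-zero reduction, of order $n$ say. Then $\omega$ has $n$ zeros in the open unit disc over $\bC_p$. Suppose the exponent $n+1+d$, with $d\geq1$, is dominant at $v(x)=1$ for a primitive of $w$. Comparison with the exponent $n+1$ gives $d\leq eu$, where $p^u$ exactly divides $n+1+d$. From $1+u(p-1)\leq n+1+eu$ we get $d\leq en/(p-e-1)$. Thus the primitive has at most $1+\mu n$ zeros in $\pi\cO$. The numbers $n$ for the different discs have sum at most $2g-2$.
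\end{proof}

\subsection{Exponents of pluricanonical forms}

\begin{lemma}\label{lem:slopes}
Let $A$ be the annulus of a split chain, of length $\ell\geq3$. Let $0\neq\theta\in\rH^0(X,(\Omega^1)^{\otimes m})$, and write $\theta|_A=\theta(z)(\rd z/z)^m$. The dominant exponents of $\theta(z)$ span an interval of length at most $m(2g-2)$, and they have absolute value at most $4m(g-1)$.
\end{lemma}

\begin{proof}
The first assertion holds because $\theta$ has $m(2g-2)$ zeros. The interval in question contains the average slope $v_\theta(2)-v_\theta(1)$. It therefore suffices to bound the absolute value of this slope by $m(2g-2)$.

View $\theta$ as a rational section of the $m$-th power of the relative dualising sheaf. Its divisor is $H+\sum_Ca_CC$, where $H$ is horizontal and effective and $C$ runs over the components of the special fibre $\sum_Cm_CC$. Put $\varphi(C)\coloneqq a_C/m_C$. Since $\rd z/z$ generates the dualising sheaf at the generic point of $C_i$, we have $\varphi(C_i)=v_\theta(i)$.

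Let $\cK$ be a relative canonical divisor. We have $H\cdot C\geq0$, and the whole fibre has intersection number zero with $C$. Hence
\[
m\,m_C(\cK\cdot C)\geq\sum_{C'\neq C}m_Cm_{C'}(C\cdot C')\bigl(\varphi(C')-\varphi(C)\bigr).
\]
Sum this over all $C$ with $\varphi(C)\leq\min\{\varphi(C_1),\varphi(C_2)\}$. On the right, the terms for which $C'$ also belongs to this set cancel in pairs. The remaining terms are non-negative, and their sum is at least $|\varphi(C_2)-\varphi(C_1)|$. The left side is at most $m(2g-2)$, since $\sum_Cm_C(\cK\cdot C)=2g-2$ and every $\cK\cdot C$ is non-negative on the minimal model \cite[Corollary~9.3.26]{Liu02}.
\end{proof}

\subsection{Counting corners}

Let $V\subseteq\rH^0(X,\Omega^1)$ be a two-dimensional subspace. For the annulus $A$ of each split chain, choose $0\neq\omega_A\in V$ with residue zero on $A$. Let $h_A$ be its primitive without constant term, and let $\kappa_A$ be the number of integers that are corners of $h_A$.

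\begin{prop}\label{prop:corners}
Let $A$ run over the annuli of length at least $3$. Then $\kappa_A\leq4g$ for each $A$, and
\[
\sum_A\kappa_A\leq(g-1)\,C(g).
\]
\end{prop}

\begin{proof}
Lemmas~\ref{lem:primitive} and~\ref{lem:slopes} give
\[
\kappa_A\leq2g+2\log^*(4g-4)\leq4g.
\]
As there are at most $3g-3$ annuli, $\sum_A\kappa_A\leq12g(g-1)$.

For the other estimate, choose $\eta\in V$ linearly independent from each $\omega_A$, and extend it to a basis $\eta,\omega_0$ of $V$. Put $f\coloneqq\omega_0/\eta$. After scaling, $\omega_A=(f-\lambda_A)\eta$ for some $\lambda_A\in K$. The Wronskian $W\coloneqq\eta^2\,\rd f$ is a non-zero holomorphic section of $(\Omega^1)^{\otimes3}$, and it does not depend on $A$. If $s_A$ is the number of zeros of $\eta W$ in $A$, then
\begin{equation}\label{eq:zeros}
\sum_As_A\leq8(g-1),\qquad\sum_A(s_A+1)\leq11(g-1).
\end{equation}

Fix $A$, of length $\ell$, and put $M\coloneqq2+2\log^*(20g)$. The valuations of the zeros of $\eta W$ cut $(0,\ell)$ into at most $s_A+1$ open intervals $(\alpha,\beta)$. All but at most $2s_A$ integers in $(0,\ell)$ belong to one of the intervals $I=[\alpha+1,\beta-1]$.

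On $A(\alpha,\beta)$, the function $f$ is analytic and $zf'=W(z)/\eta(z)^2$ has no zeros. Thus $zf'$ has a single dominant exponent there. Its absolute value is at most $20(g-1)$ by Lemma~\ref{lem:slopes}. By Lemma~\ref{lem:primitive}, the series $f-\lambda_A$ has at most $M$ corners in $I$.

These corners cut the interior of $I$ into at most $M+1$ open intervals $(\alpha',\beta')$. All but at most $2M+2$ integers of $I$ belong to one of the intervals $[\alpha'+1,\beta'-1]$. On $A(\alpha',\beta')$, the differential $\omega_A$ has no zeros. A second application of Lemmas~\ref{lem:primitive} and~\ref{lem:slopes} shows that $h_A$ has at most $M$ corners in $[\alpha'+1,\beta'-1]$. Altogether,
\[
\kappa_A\leq2s_A+(s_A+1)(M+1)(M+2).
\]
Summing and using \eqref{eq:zeros}, we find
\[
\sum_A\kappa_A\leq11(g-1)(M+2)^2=44(g-1)\bigl(2+\log^*(20g)\bigr)^2.\qedhere
\]
\end{proof}

\section{Bounds on the size of the Chabauty locus}\label{sec:bounds}

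We now count the residue discs that can meet $Z_\Gamma$. Once these are known, a single annihilating differential bounds the number of points in all of them.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose a two-dimensional subspace $V\subseteq V_\Gamma$ and keep the notation above. Let $A$ be an annulus of length at least $3$. By Propositions~\ref{prop:integral} and~\ref{prop:linear}, the zeros in $A(K)$ of the integral of $\omega_A$ lie on at most
\begin{equation}\label{eq:circles}
\kappa_A+4+2\log^*(\ell-1)\leq\kappa_A+4+2\log^*\delta
\end{equation}
circles. Each circle consists of $q-1$ residue discs. A chain that is not split, or that has only one component, contributes at most $q+1\leq4(q-1)$ residue discs.

Propositions~\ref{prop:stoll} and~\ref{prop:corners} now bound the number of residue discs meeting $Z_\Gamma$. Applying Lemma~\ref{lem:discs} to any non-zero element of $V$ gives
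\begin{equation}\label{eq:precise}
\begin{split}
\#Z_\Gamma\leq{}&(2q+2)(g-1)+3qg+\mu(2g-2)\\
&+(q-1)(g-1)\bigl(C(g)+12+6\log^*\delta\bigr).
\end{split}
\end{equation}
Since $\mu\leq q-1$ and $g\leq2(g-1)$, the first line of the right side is at most $10q(g-1)$. The theorem follows.
\end{proof}

\begin{cor}\label{cor:annulus}
Let $A$ be the annulus of a split chain, of length $\ell$. Every two-dimensional space of holomorphic differentials contains some $\omega\neq0$ for which $\int_{P_0}^P\omega$ has at most
\[
(q-1)(4g+4+2\log^*\ell)+\mu(2g-2)
\]
zeros in $A(K)$.
\end{cor}

\begin{proof}
Take $\omega=\omega_A$. If $\ell\geq3$, combine the left side of \eqref{eq:circles} with $\kappa_A\leq4g$ and Lemma~\ref{lem:discs}. If $\ell=2$, there is only one circle and Lemma~\ref{lem:discs} suffices.
\end{proof}

\begin{cor}\label{cor:Q}
Let $X/\bQ$ have genus $g\geq2$ and Mordell--Weil rank at most $g-2$. Let $\delta$ be the number of geometric components of the special fibre of its minimal regular model at $3$. Then
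\[
\#X(\bQ)\leq9g+12(g-1)(2g+3+\log^*\delta).
\]
If $X$ has a rational base point, the same bound holds for its $3$-adic Chabauty locus.
\end{cor}

\begin{proof}
We may assume that $X(\bQ)\neq\emptyset$. Apply \eqref{eq:precise} with $K=\bQ_3$ and $\Gamma=J(\bQ)$, using $q=3$, $\mu=2$ and $C(g)\leq12g$.
\end{proof}

For example, suppose that $\delta\leq2^{65536}$. The bound is then at most $162$ in genus~$2$ and rank~$0$, and at most $363$ in genus~$3$ and rank~$1$.

\section{Sharpness: Mumford curves with a long loop}\label{sec:mumford}

In this section $K=\bQ_p$ with $p$ odd, and $\Log$ is the branch of the logarithm with $\Log p=0$. Fix $g\geq2$ and an integer $\ell\geq3$ prime to $p$, and put $t\coloneqq p^\ell$. We construct a curve with an annulus of length $\ell$ on which two abelian integrals can be computed explicitly.

\subsection{The curves}

Put $\alpha_1=0$, $\beta_1=\infty$, $\alpha_2=1+p$ and $\beta_2=-1$. For $3\leq j\leq g$, choose $\alpha_j,\beta_j\in\bZ_p^\times$ so that all $2g$ points are distinct. Choose an integer $\rho\geq2$ such that the discs $B(a)\coloneqq\{v(z-a)\geq\rho\}$ around the $2g-2$ units among them are disjoint. These choices are made independently of $\ell$. We also set
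\[
B(0)\coloneqq\{v(z)\geq\ell/2\},\qquad B(\infty)\coloneqq\{v(z)\leq-\ell/2\}\cup\{\infty\}.
\]

Define $\gamma_1(z)=tz$. For $j\geq2$, let $\gamma_j$ be the M\"obius transformation that multiplies $(z-\alpha_j)/(z-\beta_j)$ by $p^{2\rho-2v(\alpha_j-\beta_j)}$. Each $\gamma_j$ maps the complement of $B(\beta_j)$ into $B(\alpha_j)$, and its inverse maps the complement of $B(\alpha_j)$ into $B(\beta_j)$. Hence the $\gamma_j$ freely generate a Schottky group $G\subset\mathrm{PGL}_2(\bQ_p)$. Let $X/\bQ_p$ be the associated Mumford curve of genus $g$ \cite{Mum72,GvdP80}.

The dual graph of the minimal regular model is the quotient by $G$ of the subtree of the Bruhat--Tits tree spanned by the limit set. Here it consists of a loop of length $\ell$ through the Gauss vertex, together with $2g-2$ paths of length $\rho$ from that vertex, whose far ends are glued in pairs. The paths may share initial segments. The loop gives a split chain with annulus $A=A(0,\ell)$, and
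\begin{equation}\label{eq:delta}
\ell\leq\delta\leq\ell+2\rho(g-1).
\end{equation}

\subsection{Computing the integrals}

Let $w\in A(\bQ_p)$, and let $P_0$ be its image in $X$. We use the uniformisation of the Jacobian by Manin and Drinfeld \cite{MD73}; see also \cite[Chapters~II and~VI]{GvdP80}. The products
\[
u_j(z)\coloneqq\prod_{\gamma\in G/\langle\gamma_j\rangle}
\frac{(z-\gamma\alpha_j)(w-\gamma\beta_j)}{(z-\gamma\beta_j)(w-\gamma\alpha_j)}
\qquad(1\leq j\leq g)
\]
converge to invertible analytic functions outside the limit set. The Jacobian is the quotient of $\mathbb G_m^g$ by the lattice generated by the vectors $(u_j(\gamma_iw))_j$. The Abel--Jacobi map is $z\mapsto(u_j(z))_j$, and the forms $\omega_j\coloneqq\rd u_j/u_j$ are a basis of $\rH^0(X,\Omega^1)$.

Write $a\sim a'$ if $v(a/a'-1)\geq2$. For $j\geq2$, put
\[
\vartheta_j(z)\coloneqq\prod_{n\geq0}\frac{1-t^nz/\alpha_j}{1-t^nz/\beta_j}
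\prod_{n\geq1}\frac{1-t^n\alpha_j/z}{1-t^n\beta_j/z}.
\]
This function has valuation zero on $A$ and satisfies $\vartheta_j(tz)=(\alpha_j/\beta_j)\vartheta_j(z)$.

\begin{lemma}\label{lem:approx}
If $z\in\bC_p^\times$ and $v(z)\notin\ell\bZ$, then $u_1(z)\sim z/w$, and $u_j(z)\sim\vartheta_j(z)/\vartheta_j(w)$ for $j\geq2$.
\end{lemma}

\begin{proof}
Represent the cosets by reduced words that do not end in $\gamma_j^{\pm1}$. The representatives in $\langle\gamma_1\rangle$ contribute exactly the stated expressions. Any other representative has the form $\gamma=\gamma_1^n\gamma'$, where $\gamma'$ begins with $\gamma_i^{\pm1}$ for some $i\geq2$. The points $\gamma\alpha_j$ and $\gamma\beta_j$ then lie in one disc $t^nB(a)$, with $a$ a unit. Consequently,
\[
v(\gamma\alpha_j-\gamma\beta_j)\geq n\ell+\rho,\qquad v(z-\gamma\beta_j)\leq n\ell,
\]
and the second inequality also holds for $w$. The corresponding factor is therefore $\sim1$.
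\end{proof}

\begin{lemma}\label{lem:formula}
For $z\in A(\bQ_p)$ and $j=1,2$, we have
\[
F_j(z)\coloneqq\int_w^z\omega_j=\Log u_j(z)+b_j\bigl(v(z)-v(w)\bigr),
\]
where $v(b_1)\geq2$ and $v(b_2)=1$.
\end{lemma}

\begin{proof}
The abelian logarithm attached to $\omega_j$ pulls back to a homomorphism $(\bQ_p^\times)^g\to\bQ_p$. Near the identity, it is $\Log$ of the $j$-th coordinate. The difference of these two homomorphisms vanishes on an open subgroup, and hence on $(\bZ_p^\times)^g$. It is thus a linear function of the vector of valuations.

By Lemma~\ref{lem:approx}, the point $(u_i(z))_i$ has valuation vector $(v(z)-v(w),0,\dots,0)$. The period $(u_i(tw))_i$ has valuation vector $(\ell,0,\dots,0)$. As the abelian logarithm vanishes on periods, the formula holds with $b_j=-\Log u_j(tw)/\ell$. Finally, $u_1(tw)\sim p^\ell$, $u_2(tw)\sim-(1+p)$, and $\ell$ is a unit.
\end{proof}

We parametrise the residue disc of $z_0\in A(\bQ_p)$ by $z=z_0(1+px)$ with $x\in\bZ_p$. Call a restricted power series in $\bZ_p\langle x\rangle$ \emph{linear modulo $p$} if its reduction has degree exactly one. By Hensel's lemma, such a series has exactly one zero in $\bZ_p$.

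Let $R\coloneqq\bZ_p[\![z,t/z]\!]$ be the ring of analytic functions over $\bQ_p$ that are bounded by $1$ on $A$. On the circle $v(z)=i$, with coordinate $y=z/p^i$, it maps into $\bZ_p\langle y,y^{-1}\rangle$.

\begin{lemma}\label{lem:F1}
On every residue disc in $A$, the series $F_1/p$ is linear modulo $p$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:approx} gives $u_1(z)\in(z/w)(1+p^2R)$. By Lemma~\ref{lem:formula},
\[
F_1\equiv\Log(z_0/w)+\Log(1+px)\equiv\Log(z_0/w)+px\pmod{p^2}.
\]
The constant term belongs to $p\bZ_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:F1}, the function $F_1$ has exactly $(p-1)(\ell-1)$ zeros in $A(\bQ_p)$. The logarithm of $J(\bQ_p)$ has open image in the Lie algebra. We can therefore choose $g-1$ points whose logarithms form a basis of the hyperplane annihilated by $\omega_1$. They generate a subgroup $\Gamma$ of rank $g-1$ with $V_\Gamma=\bQ_p\omega_1$. The theorem follows from \eqref{eq:delta} by letting $\ell$ grow.
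\end{proof}

\subsection{A tower of zeros}

Define $i_1\coloneqq1$ and $i_{j+1}\coloneqq i_j+p^{i_j-1}$. Let $m$ be the largest index with $2i_m<\ell$, and take $w=p^{i_m}$ as the base point. Then
\begin{equation}\label{eq:sequence}
v(i_m-i_j)=i_j-1\qquad(1\leq j<m).
\end{equation}
We also have $p\,i_{j+1}\leq2^{p\,i_j}$. For $j=1$ this is $2p\leq2^p$. For $j\geq2$ it follows from $i_{j+1}\leq p^{i_j}$, $i_j\geq2$ and $p^{3/2}\leq2^p$. Since $\ell\leq p\,i_{m+1}$, we deduce that
\begin{equation}\label{eq:height}
m\geq\log^*\ell-\log^*p.
\end{equation}

\begin{prop}\label{prop:pencil}
For every non-zero $\omega\in\bQ_p\omega_1+\bQ_p\omega_2$, the function $\int_w^z\omega$ has at least $\log^*\ell-\log^*p-1$ zeros in $A(\bQ_p)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:approx}, a constant multiple of $u_2$ lies in $\vartheta_2\cdot(1+p^2R)$. Modulo the ideal $(p,t/z)$ of $R$, this multiple equals $(1-z)/(1+z)$. Dividing by its constant term, we obtain $u_2(z)=U(z)/U(w)$. Here $U\in R$ has constant term $1$, and its coefficient of $z$ is congruent to $-2$ modulo $p$.

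Consider a circle $z=p^iy$ with $2i<\ell$. Both $z^2$ and $t/z$ are divisible there by $p^{i+1}$, so
\begin{equation}\label{eq:logU}
\Log U(z)\equiv-2p^iy\pmod{p^{i+1}\bZ_p\langle y,y^{-1}\rangle}.
\end{equation}
In particular, $v(\Log U(w))=i_m$.

Fix $j<m$. By \eqref{eq:sequence} and $v(b_2)=1$, the number $\varepsilon_j\coloneqq b_2(i_j-i_m)/p^{i_j}$ is a unit. On the circle $v(z)=i_j$, Lemma~\ref{lem:formula} and \eqref{eq:logU} give
\[
F_2/p^{i_j}=-2y+\varepsilon_j+pH(y),\qquad H\in\bZ_p\langle y,y^{-1}\rangle.
\]
Let $D_j$ be the residue disc $y=(\varepsilon_j/2)(1+px)$. On this disc,
\[
F_2/p^{i_j+1}\equiv-\varepsilon_jx+H(\varepsilon_j/2)\pmod p.
\]
Thus both $F_1/p$ and $F_2/p^{i_j+1}$ are linear modulo $p$ on $D_j$.

Write $\omega=\lambda_1\omega_1+\lambda_2\omega_2$. If $v(\lambda_1)\neq v(\lambda_2)+i_j$, then a non-zero scalar multiple of $\lambda_1F_1+\lambda_2F_2$ is linear modulo $p$ on $D_j$, and so has a zero there. The excluded equality holds for at most one $j$. Together with the zero at $w$, this gives at least $m-1$ zeros. We conclude by \eqref{eq:height}.
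\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
An annulus of length at most $\ell$ contains at most $(p-1)(\ell-1)$ residue discs. Lemma~\ref{lem:discs} therefore gives the upper bound for $N_1$. The upper bound for $N_2$ is Corollary~\ref{cor:annulus}. For the lower bounds, one of $\ell$ and $\ell-1$ is prime to $p$. Carry out the construction above with that length, and apply Lemma~\ref{lem:F1} and Proposition~\ref{prop:pencil}.
\end{proof}

\end{document}
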